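# The Four-Boson Limit Cycle: Existence and Dependence on the Subtraction Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the s-wave Faddeev-Yakubovsky equations for four bosons with zero-range forces, subtracted at independent scales $\mu_3$ and $\mu_4$, approach a limit cycle as $\mu_4/\mu_3\to\infty$. Their scale-invariant part has exactly one log-periodic channel, whose exponent $s_4$ is fixed by an explicit eigenvalue problem. At the unitary limit, tetramers pass through any energy below the ground trimer, outside a discrete set, at values of $\mu_4$ whose ratios tend to $e^{\pi/s_4}$. The same factor separates deep four-body recombination resonances. We also prove that this factor is not universal. A change of the subtraction that leaves the two- and three-body problems untouched makes it arbitrarily large and then removes the cycle.

**Keywords** Four-boson systems · Limit cycle · Bound states · Contact potential

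## 1 Introduction

The tetramer spectrum of the zero-range Faddeev-Yakubovsky (FY) equations depends on two short-range scales when the three-body term is subtracted at $\mu_3$ and the remaining terms at $\mu_4$ [2]. Frederico, Delfino, Hadizadeh, Tomio and Yamashita [1,3,4] solved these equations numerically in the s-wave, for up to three tetramers. They found that the correlations between successive energies, and between successive recombination resonances, repeat from level to level. They interpreted this as a universal four-body limit cycle.

Log-periodic solutions were later obtained from an approximate ultraviolet form of the equations [5], and in a Born-Oppenheimer model with unequal masses [6]. Numerical evidence for a similar correlation was found with Gaussian two-, three- and four-body potentials [7]. In effective field theory, by contrast, a four-body parameter first enters at next-to-leading order [8–10]. To our knowledge the cycle has not been derived from the equations of [1], and its universality has not been decided.

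We address both questions for infinite or negative scattering length, with no approximation beyond the s-wave projection used in [1,4]. We obtain a quantization condition in which $\mu_4$ enters through a single phase. This proves the cycle and explains why the correlations do not depend on the level. We then show that the period depends on the subtraction scheme.

Several tools come from earlier work. The diagonalization of the three-body kernel is that of [11], and the recoupling coefficients are those of Raynal and Revai [12]. Mellin analysis of four-body kernels was used for fermions in [13,14], where Endo and Castin [14] identified the extra continuum produced by the 2+2 partition.

In Sect. 2 we reduce the equations to one amplitude and bound the kernel. In Sect. 3 we state the results and their consequences for the scaling functions. In Sect. 4 we prove them by analyzing the momentum structure of the amplitudes. Sect. 5 gives the conclusions and the points left open.

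## 2 Subtracted FY Equations – Reduction to One Amplitude

### 2.1 Formalism

Put $\hbar=m=1$, $E=-\kappa^2$ and $\gamma=-1/a\ge0$. With the Jacobi momenta of [1], let $(x,y)=(\sqrt{3/4}\,u_2,\sqrt{2/3}\,u_3)$ for $\mathcal K$ and $(x,y)=(v_3,v_2/\sqrt2)$ for $\mathcal H$. Write
$$x=r\sin\alpha,\quad y=r\cos\alpha,\quad t=\ln r,\quad D=\gamma+\sqrt{\kappa^2+r^2}.$$
The s-wave propagators act on $x$ at fixed $y$, with kernels
$$A_\mu=\frac4{\sqrt3\,\pi}\ln\frac{x^2+x'^2+xx'+\frac34(\mu^2+y^2)}{x^2+x'^2-xx'+\frac34(\mu^2+y^2)},\qquad B_\mu=\frac2\pi\,\frac{xx'}{x^2+x'^2+\mu^2+y^2}.\tag{1}$$
For $K=D^{1/2}xy\,\mathcal K$ and $H=D^{1/2}xy\,\mathcal H$ the equations read
$$K=\mathsf A_3K+\mathsf A_4(R_1K+R_2H),\qquad H=\mathsf B\,(2R_2K+H),\tag{2}$$
$$\mathsf A_3=D^{-1/2}(A_\kappa-A_{\mu_3})D^{-1/2},\qquad \mathsf A_4=D^{-1/2}\big(A_\kappa-(1-\eta)A_{\mu_3}-\eta A_{\mu_4}\big)D^{-1/2}.\tag{3}$$
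The operator $\mathsf B$ is $\mathsf A_4$ with $B$ in place of $A$.

**The equations of [1] are the case $\eta=1$**, written out in Eq. (24) of [4]. We allow $0<\eta\le1$, which shares the four-body subtraction between the two scales. Neither the two-body T-matrix nor the trimer equation involves $\eta$.

The angular averages $R_j$ act on $\alpha$ at fixed $r$:
$$(R_ju)(\alpha)=\frac1{\sin2\phi_j}\int_{|\alpha-\phi_j|}^{\frac\pi2-|\frac\pi2-\alpha-\phi_j|}u(\alpha')\,d\alpha',\qquad\cos2\phi_1=-\tfrac79,\quad\cos2\phi_2=-\tfrac13 .$$
They are diagonal in the basis $e_n=\frac2{\sqrt\pi}\sin(2n+2)\alpha$, $n\ge0$, with eigenvalues
$$c_n=\frac{\sin(2n+2)\phi_1}{(n+1)\sin2\phi_1},\quad d_n=\frac{\sin(2n+2)\phi_2}{(n+1)\sin2\phi_2},\qquad |c_n|\le\frac{1.591}{n+1},\quad d_n^2\le\frac{9}{8(n+1)^2}.\tag{4}$$

A *tetramer* is a nonzero solution of (2) in $\mathfrak H=L^2(dx\,dy)$. Multiplying by $r$, we identify $\mathfrak H$ with $L^2(dt\,d\alpha)$.

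Expanding the logarithm shows that $A_\mu$, like $B_\mu$, is a positive combination of kernels $(xx')^j(x^2+x'^2+\text{const})^{-j}$. These are Laplace integrals of positive rank-one kernels. Hence $A_\mu$ and $B_\mu$ are strictly positive as quadratic forms, and so are $-\partial_\mu A_\mu$ and $-\partial_\mu B_\mu$ for $\mu>0$.

Let $p=(\kappa,\gamma,\mu_3)$ have nonnegative entries, and let $L=\ln\mu_4$. We call $p$ *admissible* if $\kappa+\gamma>0$ and the spectrum of $\mathsf A_3$ lies below 1. This holds for $\kappa\ge\mu_3$, where $\mathsf A_3\le0$. For $\kappa<\mu_3$ the kernel of $\mathsf A_3$ is positive and decreases in $y$, $\kappa$ and $\gamma$. Admissibility therefore means that $E$ lies below the ground trimer, if there is one.

Eliminating $H$ gives
$$K=T(p,L)K,\qquad T=MU,\tag{5}$$
$$M=(1-\mathsf A_3)^{-1}\mathsf A_4,\qquad U=R_1+2R_2\mathsf NR_2,\qquad \mathsf N=\sum_{k\ge1}\mathsf B^k .$$
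We use these definitions also for $p=0$ and for $L=\infty$.

### 2.2 Bounds on the Kernel

Let $\mathsf A_*=r^{-1/2}A_0r^{-1/2}$ and $\mathsf B_*=r^{-1/2}B_0r^{-1/2}$. Set $x=y\sinh\beta$ and use
$$\sinh^2\beta+\sinh^2\beta'+2c\sinh\beta\sinh\beta'+1-c^2=(\cosh(\beta+\beta')-c)(\cosh(\beta-\beta')+c).$$
In $L^2(d\beta)$ both kernels take the form $k(\beta-\beta')-k(\beta+\beta')$, with $k(\beta)=O(e^{-|\beta|})$. In terms of $P=-i\partial_\beta$ acting on odd functions,
$$\mathsf A_*=\lambda(P),\qquad\mathsf B_*=\operatorname{sech}\frac{\pi P}2,\qquad\lambda(\nu)=\frac8{\sqrt3}\,\frac{\sinh(\pi\nu/6)}{\nu\cosh(\pi\nu/2)}.\tag{6}$$
Since $\|\mathsf B_*\|=1$, the sum $\mathsf N_*=(\cosh\frac{\pi P}2-1)^{-1}$ is unbounded. The following bounds replace boundedness:
$$\mathsf N_*\le\frac8{\pi^2P^2},\qquad0\le\mathsf N_*(\beta,\beta')\le\frac8{\pi^2}\sqrt{\beta\beta'}.\tag{7}$$
The kernel bound follows from the first by the Schwarz inequality in the sine transform.

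**Lemma 1.** *Let $p=0$ or let $p$ range over a compact admissible set, and let $0\le L\le\infty$. There are $\varepsilon_0,c>0$ such that the following hold uniformly, in every norm $\|e^{\varphi(t)}f\|$ with $|\varphi'|\le\varepsilon_0$.*

1. *$M$ and $U$ are bounded and norm continuous in admissible $p$ and in $\eta$, and $T1_{|t|<\ell}$ is compact.*
2. *$\|(T(p,L)-T(p,\infty))1_{t<L-\ell}\|\to0$ as $\ell\to\infty$.*
3. *$\|(T(p,L)-T(0,L))1_{t>\ell}\|\le Ce^{-c\ell}$.*
4. *$\|T1_{t>L+\ell}\|\le Ce^{-c\ell}$. If $p\ne0$, then also $\|T1_{t<-\ell}\|\le Ce^{-c\ell}$.*

*If $\kappa,\gamma,\mu_3,\mu_4$ are multiplied by complex factors near 1, these bounds persist and $M$, $U$ are holomorphic in the factors. For admissible $p$ and finite $L$, (2) and (5) are equivalent.*

*Proof.* The kinetic energy in the propagators obeys $\max(r,r')^2\le H_0\le2(r^2+r'^2)$. For $\operatorname{Re}\mu^2\ge0$, the number $H_0/(\mu^2+H_0)$ lies in the disc with diameter $[0,1]$. So every subtracted propagator has modulus at most $1/H_0$. Since $|D|\ge r$, the kernels of $\mathsf A_3$ and $\mathsf A_4$ are dominated pointwise by $\mathsf A_*$, and those of $\mathsf B$ and $\mathsf N$ by $\mathsf B_*$ and $\mathsf N_*$.

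At fixed $y$ we have $|t-t'|\le|\beta-\beta'|$. Conjugation by $e^\varphi$ therefore changes $\mathsf A_3$ and $\mathsf A_4$ by $O(\varepsilon_0)$ in norm, and $M$ is bounded.

Let $\Gamma=\cosh\beta=1/\cos\alpha$. The operator $Z=\Gamma^{1/2}R_2$ is Hilbert-Schmidt in $\alpha$, because the integration interval in $R_2$ has length $O(\cos\alpha)$. Write
$$R_2\mathsf NR_2=Z^*\tilde{\mathsf N}Z,\qquad\tilde{\mathsf N}=\Gamma^{-1/2}\mathsf N\,\Gamma^{-1/2}.$$
By (7), $|\tilde{\mathsf N}|\le C\sqrt{\beta\beta'}\,e^{-(\beta+\beta')/2}$, so $U$ is bounded.

Boundedness in all weighted norms implies exponential decay in $|t-t'|$. After decreasing $\varepsilon_0$, cutoffs in $t$ can thus be moved through $M$ and $U$ by a distance $\ell/2$, with errors exponentially small in $\ell$.

On functions $u(t)e_n(\alpha)$ supported in $|t|<\ell$, the squared Hilbert-Schmidt norm of $\mathsf A_4$ is at most $C\ell\int e_n^2\,d\alpha/\sin\alpha<\infty$. Since $R_1$ and $Z^*$ are compact in $\alpha$, $T1_{|t|<\ell}$ is compact.

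Relative to $\mathsf A_*$ and $\mathsf B_*$, the kernels satisfy three further bounds:

- Replacing $L$ by $\infty$ changes them by $O(\min\{1,(r^2+r'^2)/\mu_4^2\})$.
- Replacing $p$ by 0 changes them by $O(r^{-1/4}+r'^{-1/4})$.
- $\mathsf A_4$ is $O(\mu_4^2/r'^2)$, and for $p\ne0$ it is also $O(r'^{1/2})$.

The last bound gives 4. The first gives 2, using dominated convergence in the series for $\tilde{\mathsf N}$. The same domination gives continuity and holomorphy.

For 3, only $\mathsf N$ needs comment. We have
$$\mathsf N(p)-\mathsf N(0)=(1+\mathsf N(p))(\mathsf B(p)-\mathsf B(0))(1+\mathsf N(0)).$$
The middle kernel is $O(y^{-1/4}e^{-(\beta+\beta')/8})$. By (7) the product is $O\big(r'^{-1/4}\Gamma'^{1/4}\sqrt{(1+\beta)(1+\beta')}\big)$, and the factors $\Gamma^{-1/2}$ in $\tilde{\mathsf N}$ absorb the growth in $\beta$ and $\beta'$.

Finally, let $p$ be admissible and $L$ finite. At fixed $y$, $\mathsf B$ is Hilbert-Schmidt, is continuous in $y\ge0$, and vanishes as $y\to\infty$. Its norm is attained, whereas $\mathsf B_*$ has norm 1 and no eigenvector. Hence $\|\mathsf B\|<1$, which justifies eliminating $H$. ∎

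## 3 Limit Cycle and Scaling Functions

The region $|p|\ll r\ll\mu_4$ is governed by $T_0=T(0,\infty)$, which commutes with translations in $t$. On functions $e^{ist}u(\alpha)$ it acts as
$$T(s)=\eta\,\lambda(P_s)\Big[R_1+2R_2\,\frac{\eta}{\cosh(\pi P_s/2)-\eta}\,R_2\Big].\tag{8}$$
Here $P_s$ is $P$ acting on $\Gamma^{is-1/2}u$. For real $s$,
$$\|P_su\|=\|\cos\alpha\,u'-(\tfrac12-is)\sin\alpha\,u\|.$$
Insert $u=\sum u_ne_n$ and expand in $\cos(2k+1)\alpha$. With $u_{-1}=0$, this gives
$$\|P_su\|^2=\sum_{k\ge0}\Big|\big(k+\tfrac14-\tfrac{is}2\big)u_{k-1}+\big(k+\tfrac34+\tfrac{is}2\big)u_k\Big|^2 .\tag{9}$$
So $T(s)$ is built from the tridiagonal matrix $P_s^2$ and the diagonal matrices (4). For real $s$ its spectrum is real (Sect. 4.1). Let $\rho(s)$ be the maximum of that spectrum.

**Theorem 1.** *There is $\eta_c\in(0,1)$ with the following properties.*

- *For $\eta_c<\eta\le1$, the operator $1-T(s)$ is singular at exactly two real points $s=\pm s_4$. There the eigenvalue $\rho=1$ is simple, and $\rho'(s_4)<0$.*
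- *The function $s_4(\eta)$ is continuous and strictly increasing, and $s_4\to0$ as $\eta\downarrow\eta_c$.*
- *For $\eta<\eta_c$ there is no real singular point.*

Assume $\eta>\eta_c$ unless stated otherwise. Let $T(s_4)v=v$, and put
$$w_z=\operatorname{Re}(z\,e^{is_4t}v),\qquad\chi=1_{t>0},\qquad\mathfrak H_\varepsilon=e^{-\varepsilon t}\mathfrak H ,$$
with $\varepsilon>0$ small. Consider the real solutions of $K=T(p,\infty)K$ that have the form $\chi w_z+f$ with $f\in\mathfrak H_\varepsilon$. We call an admissible $p$ *regular* if these solutions are the multiples of a single one, and that one has $z\neq0$. Its phase, $z=\pm|z|e^{-i\delta(p)}$, defines $\delta(p)$ modulo $\pi$.

**Theorem 2.** *(a) The regular points form a scale-invariant, relatively open set. On it $\delta$ and its derivatives in $\ln\kappa,\ln\gamma,\ln\mu_3$ are continuous, and*
$$\delta(e^\ell p)=\delta(p)+s_4\ell .\tag{10}$$
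*Every admissible point with $\kappa=\mu_3$ is regular, including $(0,\gamma,0)$. For $\gamma=0$, the irregular values of $\kappa/\mu_3$ form a discrete subset of the admissible interval. For $\mu_3=0$, the irregular values of $\kappa/\gamma$ form a discrete subset of $[0,\infty)$.*

*(b) There is a continuous phase $\theta(L)$, defined for large $L$ and independent of $p$, with $\theta(L+\ell)-\theta(L)\to s_4\ell$ as $L\to\infty$. Near any regular point and for large $L$, a tetramer exists if and only if*
$$\sin\big(\theta(L)-\delta(p)\big)=\epsilon_L(p).\tag{11}$$
*The error $\epsilon_L$ and its derivatives in $\ln\kappa,\ln\gamma,\ln\mu_3$ tend to zero uniformly. The tetramer is unique up to a factor.*

### 3.1 Tetramer Energies at the Unitary Limit

Let $\gamma=0$. The ground trimer has energy $E_3=-\kappa_3^2$, where $\kappa_3$ is a fixed multiple of $\mu_3$.

**Corollary 1.** *Fix $\mu_3$. For every $E<E_3$ outside a discrete set, the large values of $\mu_4$ at which a tetramer has energy $E$ form an infinite sequence, and*
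$$\mu_4^{(N+1)}/\mu_4^{(N)}\to e^{\pi/s_4}.\tag{12}$$

*Proof.* By scaling, $(p,L+\ell)$ is equivalent to $(e^{-\ell}p,L)$. By (10) and (11), the condition for a tetramer is $\sin(\theta(L)-\delta(p)+s_4\ell)=o(1)$, with the error small in $C^1$ on bounded $\ell$ intervals. Its roots are simple and spaced by $\pi/s_4+o(1)$. ∎

Now let $\mu_4\to\infty$ with $\theta(L)\to\theta_*$ modulo $\pi$. By (11), every regular limit of tetramer levels solves $\delta=\theta_*$, and each simple root of this equation attracts exactly one level. The four-body scale thus survives as the angle $\theta_*$.

By (10) we may write $\delta=s_4\ln\kappa+\Delta(\kappa_3/\kappa)$. Any two regular limiting levels $E_4$ and $E_4'$ then satisfy
$$\frac{s_4}2\ln\frac{E_4}{E_4'}+\Delta\Big(\sqrt{E_3/E_4}\Big)-\Delta\Big(\sqrt{E_3/E_4'}\Big)\in\pi\mathbb Z .\tag{13}$$
This relation underlies the scaling function $\mathcal F_4$ of [1]. It contains neither $\mu_4$ nor the number of deeper levels.

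### 3.2 Positions of the Recombination Resonances

Let $a^T_N<0$ be the scattering lengths at which a tetramer has $E=0$, ordered by increasing modulus.

**Corollary 2.** *In the window $\Lambda\mu_3<1/|a|<\mu_4/\Lambda$,*
$$a^T_{N+1}/a^T_N\to e^{\pi/s_4}\quad\text{uniformly as }\Lambda\to\infty.\tag{14}$$
*For fixed large $\Lambda$, the window contains $(s_4/\pi+o(1))\ln(\mu_4/\mu_3)$ resonances as $\mu_4/\mu_3\to\infty$. Both statements also hold on each ray of fixed $Ea^2<0$, outside a discrete set of rays.*

*Proof.* Rescale a value of $\gamma$ in the window to 1. Nearby points on the ray are $p=(\kappa_0e^\ell,e^\ell,\mu_3)$, with $\mu_3<1/\Lambda$ and $L>\ln\Lambda$. If $(\kappa_0,1,0)$ is regular, as it is for $\kappa_0=0$, Theorem 2 gives
$$\sin(\theta(L)-\delta(\kappa_0,1,0)-s_4\ell)=o(1)\quad\text{in }C^1.$$
This yields the spacing and hence the count. ∎

### 3.3 Dependence on the Subtraction

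**Corollary 3.** *Every number in $[e^{\pi/s_4(1)},\infty)$ is the factor in (12) and (14) for exactly one $\eta\in(\eta_c,1]$. For $\eta<\eta_c$ there is no cycle: at the unitary limit, each $E<E_3$ outside a discrete set is not a tetramer energy for any sufficiently large $\mu_4$.*

The first statement follows from Theorem 1. The second is proved in Sect. 4.3.

The ratio (14) is the slope at the origin of the recombination scaling function $\mathcal A$ of [1]. That function therefore differs between schemes with identical two- and three-body spectra. The difference remains after $\mu_4$ has been traded for a four-body observable.

## 4 Structure of the FY Amplitudes

### 4.1 The Scale-Invariant Region

By Lemma 1, $T(s)$ is bounded and analytic in a strip, and it is compact because $R_1$ and $Z$ are. As $s\to\pm\infty$, $\Gamma^{is}u$ tends weakly to zero, while $\lambda(P)$ is compact on functions supported in a bounded $\beta$ interval. So $\lambda(P_s)\to0$ strongly, and $\|T(s)\|\to0$.

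Let $U(s)$ be the bracket in (8). For real $s$, the nonzero eigenvalues of $T(s)$, with their multiplicities, are those of the self-adjoint operator
$$S_\eta(s)=\eta\,\lambda(P_s)^{1/2}U(s)\lambda(P_s)^{1/2}.$$
It satisfies
$$S_\eta\le(\eta/\eta')S_{\eta'}\qquad(\eta<\eta').\tag{15}$$
Put $q=1/\lambda(0)=3\sqrt3/(4\pi)=0.41349\ldots$

**Lemma 2.** *For real $s$, $S_\eta(s)$ has at most one eigenvalue $\ge1$, counted with multiplicity.*

*Proof.* By (15) we may take $\eta=1$. The product formulas for $\cosh$ and $\sinh$ give $1/\lambda(\nu)\ge q(1+\nu^2)$. By the min-max principle it is enough to show that
$$\langle u,Uu\rangle<q\big(\|u\|^2+\|P_su\|^2\big)\qquad\text{if }u_0=0,\ u\ne0.\tag{16}$$

Let $\xi_k=|k+\frac14-\frac{is}2|$ and $\zeta_k=|k+\frac34+\frac{is}2|$. For any $f$, induction in (9) with the Schwarz inequality gives
$$|f_n|^2\le G_n\|P_sf\|^2,\qquad G_n=(1+\xi_n^2G_{n-1})/\zeta_n^2,\qquad G_{-1}=0 .$$
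The ratios $\xi_n/\zeta_{n-1}$ decrease with $s^2$. By induction $\zeta_n^2G_n$ does not increase with $s^2$, and so neither does $G_n$. We may therefore use the values at $s=0$,
$$G_n=\frac{16+(4n+1)^2G_{n-1}}{(4n+3)^2}.$$
When $u_0=0$ the recursion can be started from $G_0=0$. It then gives $\|P_su\|^2\ge\frac{5929}{2080}|u_2|^2\ge2.85|u_2|^2$. Hence
$$q(\|u\|^2+\|P_su\|^2)-\langle u,R_1u\rangle\ge\sum_{n\ge1}m_n|u_n|^2,$$
where $m_2=3.85q-c_2$ and $m_n=q-c_n$ for $n\ne2$.

By (7) and the Schwarz inequality,
$$2\langle R_2u,\mathsf N_*R_2u\rangle\le\frac{16}{\pi^2}\sup_f\frac{|\langle R_2u,f\rangle|^2}{\|P_sf\|^2}\le\frac{16}{\pi^2}\Big(\sum_{n\ge1}\frac{d_n^2G_n}{m_n}\Big)\sum_{n\ge1}m_n|u_n|^2 .$$
Equation (4) and the recursion started from $G_{-1}=0$ give the following bounds.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $c_n\le$ | −.777 | .474 | −.163 | −.080 | .214 | −.227 | .149 | −.029 | −.078 |
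| $\lvert d_n\rvert\le$ | .334 | .186 | .260 | .028 | .158 | .110 | .055 | .118 | .027 |
| $G_n\le$ | 1.24 | .96 | .80 | .68 | .60 | .54 | .49 | .45 | .41 |
| $m_n\ge$ | 1.19 | 1.11 | .57 | .49 | .19 | .64 | .26 | .44 | .49 |

These nine terms contribute less than $0.36$ to the sum.

For $n\ge10$ we have $m_n\ge0.268$. The recursion preserves $G_n\le0.41$, because $\zeta_n^2-\xi_n^2=n+\frac12$. Since $\sum_{n\ge10}(n+1)^{-2}<1/10.5$, the remaining terms contribute less than $0.17$.

As $0.53\cdot16/\pi^2<0.86$, (16) follows. ∎

**Lemma 3.** *For $\eta=1$, $\rho(0)>1$.*

*Proof.* Regard $\tau=\lambda/(1+\lambda)$ and $h=\operatorname{sech}(\pi P_0/2)$ as functions of $P_0$. Take $K=\tau e_0$ and $H=he_0$, and put $w=2K_0+H_0$. In this proof the subscripts denote components in the basis $e_n$.

Since $\lambda^{-1}=\tau^{-1}-1$ and $\mathsf N_*^{-1}=h^{-1}-1$,
$$\langle K,\lambda^{-1}K\rangle=K_0-\|K\|^2,\qquad\langle R_2K,\mathsf N_*R_2K\rangle\ge\langle R_2K,H\rangle-\tfrac14(H_0-\|H\|^2).$$
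Therefore
$$2\langle K,(U-\lambda^{-1})K\rangle\ge\sum_n\big[2(1+c_n)K_n^2+4d_nK_nH_n+H_n^2\big]-w\ge w^2-w .$$
The $n=0$ bracket equals $w^2$. The others are nonnegative because $1+c_n\ge2d_n^2$, which is an equality for $n=1$ and follows from (4) for $n\ge2$. It remains to prove $w>1$.

Comparing Taylor coefficients gives
$$1+1/\lambda(\nu)\le1+q\cosh(\pi\nu/2)\le(1+q)e^{0.39\nu^2}.$$
So $w\ge\langle e_0,F(P_0^2)e_0\rangle$, where
$$F(u)=\frac{2e^{-0.39u}}{1+q}+\operatorname{sech}\frac{\pi\sqrt u}2 .$$
By the product formula for $\cosh$, $F$ is completely monotone. The two-point Gauss rule for the spectral measure of $e_0$ is therefore a lower bound.

By (9), the leading block of $P_0^2$ is $\frac1{16}\begin{pmatrix}34&35\\35&130\end{pmatrix}$. The lower Gauss node is $(82-\sqrt{3529})/16<1.4122$, and its weight is $\frac12(1+48/\sqrt{3529})>0.904$. Since $F(1.4122)>1.117$, we obtain $w>1.009$. ∎

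**Lemma 4.** *If $s_*>0$ and $\rho(s_*)=1$, then $\rho'(s_*)<0$.*

*Proof.* By Lemma 2 the eigenvalue is simple, so $\rho$ is analytic near $s_*$.

The function $e^{ist}u$ corresponds to the amplitude $r^{-7/2+is}u(\alpha)/\sin2\alpha$ on $\mathbb R^6$. Its Fourier transform is homogeneous of degree $-\frac52-is$. Up to a common factor, the $n$th harmonic is multiplied by the ratio of Euler gamma functions
$$(-1)^n\,\frac{\Gamma(n+\frac54+\frac{is}2)}{\Gamma(n+\frac74-\frac{is}2)},$$
whose modulus is comparable to $(n+1)^{-1/2}$. This defines an isomorphism, strongly continuous in $s$, from $L^2(d\alpha)$ onto the s-wave functions in the Sobolev space $H^{1/2}(S^5)$. Let $\tilde T(s)$ be the image of $T(s)$.

In coordinate space, $1/r$ has a kernel proportional to $|X-X'|^{-5}$. The propagators are restrictions of the nine-dimensional Green's function, proportional to $|X-X'|^{-7}$. The $R_j$ are averages over rotations.

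On homogeneous functions the first two kernels become positive multiples of
$$\int e^{ist}(2\cosh t-2\cos\omega)^{-b}\,dt,\qquad b=\tfrac52,\ \tfrac72,$$
where $\omega$ is the angle between $X$ and $X'$. Up to a positive constant, this is the kernel of $(-\Delta_{S^{2b+1}}+b^2+s^2)^{-1}$. By its heat-kernel representation it is positive. For $s$ slightly below $s_*$ it exceeds its value at $s_*$ by at least a constant times $s_*-s$. In particular, every factor of $\tilde T(s)$ preserves nonnegative functions.

We use the Krein-Rutman theorem [15]. Suppose a compact operator with positive spectral radius preserves a closed cone with dense span. Then that radius is an eigenvalue, with a right eigenvector in the cone and a left eigenvector in the dual cone.

Take such a right eigenvector $u$ at $s_*$, and such a left eigenvector $\psi_s$ at $s$, continuous in $s$. The kernel bounds give $\tilde T(s)u\ge u+c'(s_*-s)$ with $c'>0$. Hence
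$$(\rho(s)-1)\,\psi_s(u)\ge c'(s_*-s)\,\psi_s(1).$$
At $s=s_*$ we have $\psi_s(u)>0$ by simplicity, and $\psi_s(1)>0$ because $\psi_s$ is positive and nonzero. Letting $s\uparrow s_*$ proves the claim. ∎

*Proof of Theorem 1.* By Lemma 2, $1-T(s)$ is singular at a real $s$ exactly when $\rho(s)=1$. The function $\rho$ is even and tends to zero at infinity. By Lemma 4 it can reach 1 at $s>0$ only with negative slope. There is therefore one positive root if $\rho(0)>1$, and none if $\rho(0)<1$.

By (15), continuity in $\eta$ and Lemma 3, $\rho(0)=1$ at a unique $\eta_c\in(0,1)$. Uniqueness of the root makes $s_4(\eta)$ continuous, and (15) makes it strictly increasing.

At $\eta_c$, continuity from below gives $\rho\le1$ everywhere. Lemma 4 then excludes a positive root. Hence $s_4\to0$ as $\eta\downarrow\eta_c$. ∎

### 4.2 The Three- and Four-Body Ends

The two ends of the scale-invariant region are described by
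$$X_p=1-T(p,\infty),\qquad Y=1-T(0,0).$$

**Lemma 5.** *The operators $Y$, and $X_p$ with $\kappa=\mu_3$, have no kernel in $\mathfrak H$. In each weighted space their kernels are isomorphic to those of their adjoints.*

*Proof.* In both cases $\mathsf A_3=0$, so $M$ and $U$ are self-adjoint. They map the kernels of $1-MU$ and $1-UM$ bijectively onto each other.

Suppose $K=M\Phi$ and $\Phi=UK$ in $\mathfrak H$. Let a subscript $\ell$ denote translation by $\ell$ in $t$, which multiplies all scales by $e^\ell$. Self-adjointness gives
$$\langle\Phi,(M_\ell-M)\Phi_\ell\rangle+\langle K,(U_\ell-U)K_\ell\rangle=0 .$$
Divide by $\ell$ and use the differentiability from Lemma 1:
$$\langle\Phi,\dot M\Phi\rangle+\langle K,\dot UK\rangle=0.\tag{17}$$

The function $b\mapsto\vartheta b/(1-\vartheta b)$ is operator monotone for $0<\vartheta<1$. Letting $\vartheta\uparrow1$ shows that $U$ is monotone in $\ell$ whenever $\mathsf B$ is. So it is enough to show that $\dot M$ is strictly definite and that $\dot{\mathsf B}$ has the same sign. Then (17) forces $\Phi=0$ and $K=0$.

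For $Y$ this follows from $-\partial_\mu A_\mu>0$ and $-\partial_\mu B_\mu>0$.

For $X_p$ we have $M=\eta D^{-1/2}A_\kappa D^{-1/2}$. With $\sigma=\sqrt{\kappa^2+r^2}$, the kernel of $-\eta^{-1}D^{1/2}\dot MD^{1/2}$ is
$$-\kappa\,\partial_\kappa A_\kappa+\frac12\Big[\gamma\,\frac{2\gamma+\sigma+\sigma'}{DD'}+\kappa^2\,\frac{\gamma(\sigma+\sigma')+\sigma^2+\sigma'^2}{\sigma D\,\sigma'D'}\Big]A_\kappa .$$
The same formula holds for $\dot{\mathsf B}$ with $B_\kappa$ in place of $A_\kappa$.

At fixed $y$, both $A_\kappa$ and $B_\kappa$ are series in $(xx')^j(\sigma^2+\sigma'^2)^{-k}$, $k\ge1$, with positive coefficients. The kernel $1/(\sigma^2+\sigma'^2)$ is positive definite. So is $(\sigma+\sigma')/(\sigma^2+\sigma'^2)$, because $\cosh(u/2)/\cosh u$ has a positive Fourier transform.

By the Schur product theorem, every term in the displayed kernel is nonnegative as a quadratic form. The first term is strictly positive if $\kappa>0$, and the $\gamma^2$ term is strictly positive if $\gamma>0$. ∎

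Choose $\varepsilon$ small compared with $\varepsilon_0$ and $c$, so that $\pm s_4$ are the only singular points in $|\operatorname{Im}s|\le\varepsilon$. Put
$$\mathfrak G=e^{\varepsilon|t|}\mathfrak H,\qquad\mathfrak G^*=e^{-\varepsilon|t|}\mathfrak H,\qquad\mathcal V=\{w_z:z\in\mathbb C\}.$$
The space $\mathcal V$ has real dimension two.

The operator $1-T_0$ is invertible on $\mathfrak H_{\varepsilon}$ and on $\mathfrak H_{-\varepsilon}$. By Theorem 1 and the residue theorem, the two inverses differ on $\mathfrak G^*$ by an operator with range in $\mathcal V$. Splitting functions at $t=0$ then shows that $1-T_0$ maps $\mathfrak G$ onto itself with kernel $\mathcal V$. Hence
$$\|f-w_{z(f)}\|_{\mathfrak G}\le C\|(1-T_0)f\|_{\mathfrak G},\tag{18}$$
where $w_{z(f)}$ is the projection of $f$ on $\mathcal V$ in $L^2(0<t<1)$.

Lemma 1 also shows that the operators
$$\chi T(1-\chi),\qquad(1-\chi)T\chi,\qquad(T(p,L)-T(0,L))\chi\tag{19}$$
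are uniformly bounded from $e^{2\varepsilon|t|}\mathfrak H$ to $e^{-2\varepsilon|t|}\mathfrak H$. They are compact from $\mathfrak G$ to $\mathfrak G^*$.

**Lemma 6.** *On $\mathfrak H_\varepsilon$, $X_p$ is Fredholm of index $-1$, and it is injective for $\kappa=\mu_3$. Such points are regular. The operator $Y$ is onto $\mathfrak H_\varepsilon$, and its kernel is spanned by one function $\Psi\notin\mathfrak H_{-\varepsilon}$.*

*Proof.* By Lemma 1, $X_p=1-T_0\chi$ and $Y=1-T_0(1-\chi)$ modulo compact operators. Their product in either order is $1-T_0$ modulo compact operators. Both are therefore Fredholm on $\mathfrak H_\varepsilon$ and on $\mathfrak G$. On $\mathfrak H_\varepsilon$ their indices are opposite and do not depend on $p$.

Suppose $f\in\mathfrak G$ and $X_pf\in\mathfrak H_\varepsilon$. By (19), $(1-T_0)\chi f\in\mathfrak G^*$. Comparing the two inverses of $1-T_0$ gives
$$f\in\mathfrak H_\varepsilon\oplus\chi\mathcal V .\tag{20}$$
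By Lemma 1(4), solutions of $X_pf=0$ are square integrable on $t<0$. Together with (20), this shows that regularity does not depend on the small number $\varepsilon$.

Now take $\kappa=\mu_3$, and let $d$ be the dimension of the kernel of $X_p$ in $\mathfrak G$. We compute the index in two ways.

- By Lemma 5 the adjoint is injective on $\mathfrak G^*$, so $X_p$ is onto $\mathfrak G$. By (20), the map $X_p:\mathfrak H_\varepsilon\oplus\chi\mathcal V\to\mathfrak H_\varepsilon$ is onto and has index $d$.
- By Lemma 5, $X_p$ is injective on $\mathfrak H_\varepsilon$. Its cokernel there is the adjoint kernel in $\mathfrak H_{-\varepsilon}$, which has dimension $d$. So its index on $\mathfrak H_\varepsilon$ is $-d$.

The two domains differ by two dimensions. Hence $d=-d+2$, so $d=1$ and $p$ is regular.

It follows that $Y$ has index $+1$. By Lemma 1(4), its kernel in $\mathfrak H_{-\varepsilon}$ lies in $\mathfrak H$. By Lemma 5 that kernel vanishes, and so does the kernel of the adjoint. This proves the claims on $Y$. Its kernels for different small $\varepsilon$ are nested and one-dimensional, so $\Psi$ does not depend on $\varepsilon$. ∎

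*Proof of Theorem 2(a).* By Lemma 6, $p$ is regular exactly when the map
$$X_p:\mathfrak H_\varepsilon\oplus\mathbb R\chi w_{z_0}\to\mathfrak H_\varepsilon$$
is invertible for some $z_0\neq0$. By Lemma 1 and (19), this map is continuous in $p$. It is also bounded and holomorphic under small complex rescalings of the entries of $p$. This gives openness and the continuity statements. Translation in $t$ gives (10).

The line $\gamma=0$ contains the regular point $(1,0,1)$, and the line $\mu_3=0$ contains the regular point $(0,1,0)$. On each line the analytic Fredholm theorem makes the irregular points discrete. ∎

Let $\Psi_L(t)=\Psi(t-L)$, so that $\Psi_L=T(0,L)\Psi_L$. Define $\theta(L)$ continuously by
$$z(\Psi_L)=|z_L|e^{-i\theta(L)}.$$

**Lemma 7.** *For large $L$, $z_L\ne0$. As $L\to\infty$, $\Psi_L/|z_L|-w_{e^{-i\theta(L)}}\to0$ in $\mathfrak G$, and $\theta(L+\ell)-\theta(L)\to s_4\ell$.*

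*Proof.* We have $(1-T_0)\Psi_L=(T(0,L)-T_0)\Psi_L$. Split $\Psi_L$ at $t=L-\ell$. By Lemma 1(2), the left part contributes an arbitrarily small multiple of $\|\Psi_L\|_{\mathfrak G}$ once $\ell$ is large.

The right part has norm $C_\ell e^{-\varepsilon L}$. This is $o(\|\Psi_L\|_{\mathfrak G})$, because $\Psi\notin\mathfrak H_{-\varepsilon}$ implies
$$e^{\varepsilon L}\|\Psi_L\|_{\mathfrak G}\ge\|e^{-\varepsilon t}1_{t>-L}\Psi\|\to\infty .$$
So (18) gives $\|\Psi_L-w_{z(\Psi_L)}\|_{\mathfrak G}=o(\|\Psi_L\|_{\mathfrak G})$, which proves the first two claims.

Translating by $\ell$ gives $z(\Psi_{L+\ell})=e^{-is_4\ell}z(\Psi_L)(1+o(1))$, locally uniformly in $\ell$. This proves the last claim. ∎

### 4.3 Matching

*Proof of Theorem 2(b).* We work in $\mathfrak H_\varepsilon$, near a regular point, and write $T=T(p,L)$.

Choose a compactly supported $g$ outside the range of $X_p$. Let $\varphi_p$ be the functional with $\varphi_pX_p=0$ and $\varphi_p(g)=1$. Let $\Pi_Lf$ be the inner product of $f$ with $\Psi_L/\|\Psi_L\|$.

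We claim that for large $L$, all $f$ and all scalars $b$,
$$\|f\|+|b|\le C\big(\|(1-T)f-bg\|+|\Pi_Lf|\big).\tag{21}$$
Write $1=\chi_1+\chi_2$, where $\chi_1$ falls linearly from 1 to 0 on $L/3<t<2L/3$. The commutators $[T,\chi_j]$ are $O(1/L)$.

- On $\chi_1f$, Lemma 1(2) lets us replace $1-T$ by $X_p$. The map $(f,b)\mapsto X_pf-bg$ is invertible.
- On $\chi_2f$, Lemma 1(3) lets us replace $1-T$ by the translate of $Y$. Together with $\Pi_L$, this operator is invertible by Lemma 6, with a bound independent of $L$.
- We have $\Pi_L\chi_1\to0$, because the normalized $\Psi_L$ is concentrated near $t=L$.

All errors are $o(\|f\|)$. Adding the two estimates proves (21).

By Lemma 1, $T$ is compact. The map $(f,b)\mapsto((1-T)f-bg,\ \Pi_Lf)$ therefore has index zero, and (21) makes it invertible. Hence there is a unique solution of
$$(1-T)f=bg,\qquad f=\chi\Psi_L/|z_L|+f_1,\qquad\Pi_Lf_1=0 .$$
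Since $\Pi_Lf\ne0$, (21) shows that $1-T$ has a kernel exactly when $b=0$, and that $f$ then spans it. By Lemma 1(4) the kernels in $\mathfrak H$ and $\mathfrak H_\varepsilon$ coincide.

It remains to compute $b$. We have $(1-T)f_1-bg=-h_L$, where
$$h_L=\big(\chi T(0,L)-T(p,L)\chi\big)\Psi_L/|z_L| .$$
The operator in parentheses is a combination of the operators (19). By Lemma 1(2) it converges in norm from $\mathfrak G$ to $\mathfrak H_\varepsilon$. Lemma 7 then gives
$$h_L=X_p\,\chi w_{e^{-i\theta(L)}}+o(1).$$
In particular $f_1$ is bounded, by (21). Applying $\varphi_p$ gives
$$b=\varphi_p(h_L)+\varphi_p\big((T(p,\infty)-T)f_1\big).$$

The last term tends to zero. For the part of $f_1$ in $t<L/2$ this follows from Lemma 1(2). The image of the other part lies in $t>L/4$ up to a vanishing error, and the norm of $\varphi_p$ on that region tends to zero.

The real-linear functional $z\mapsto\varphi_p(X_p\chi w_z)$ vanishes exactly on the line $\mathbb Re^{-i\delta(p)}$, by regularity. Therefore
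$$b=j(p)\sin(\theta(L)-\delta(p))+o(1),\qquad j(p)\ne0 .$$
Dividing by $j(p)$ gives (11).

All quantities used are uniformly bounded and holomorphic under small complex rescalings of the entries of $p$. By Vitali's theorem, the logarithmic derivatives of the error also tend to zero. ∎

*Proof of Corollary 3 for $\eta<\eta_c$.* In this case $1-T_0$ is invertible on $\mathfrak H$, so $X_p$ and $Y$ are Fredholm there. By Lemma 5, $Y$ is invertible, and so is $X_p$ at $\kappa=\mu_3$. By the analytic Fredholm theorem, $X_p$ is invertible on the line $\gamma=0$ outside a discrete set. At such $p$ the proof of (21), without $g$ and $\Pi_L$, gives $\|f\|\le C\|(1-T)f\|$ for large $L$. ∎

## 5 Conclusions

The limit cycle found numerically in [1,3,4] is an exact asymptotic property of the subtracted FY equations solved there. It comes from a single log-periodic channel between $\mu_3$ and $\mu_4$, and the four-body scale sets the phase of that channel.

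The period is not universal. Between the two scales the three-body term is switched off while the other terms remain, so the equations there differ from the unsubtracted FY equations. The weight of the remaining terms determines $s_4$, and below a critical weight there is no cycle. The cycle of [1] therefore does not contradict the absence of a leading-order four-body parameter in other regularizations [8–10].

Several points remain open:

- We have characterized $s_4$ through (4), (8) and (9), but have not evaluated it numerically.
- We do not claim that $\theta(L)-s_4L$ converges.
- At the unitary limit we have not proved that $\delta$ is monotone or unbounded in $\kappa$, so (13) is not shown to define a single-valued curve. The proof of Corollary 2 would give the deep-level ratio $E_4^{(N+1)}/E_4^{(N)}\to e^{-2\pi/s_4}$ there if the single point $p=(1,0,0)$ is regular. None of the results above assumes this.
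- Positive scattering lengths, energies at or above the ground-trimer threshold, and higher partial waves are not treated.
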